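# Penkov's criterion for root Fernando–Kac subalgebras: a counterexample and a short proof of a corrected statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Milev's paper [M] asserts that, for a simple Lie algebra $\mathfrak g\not\simeq E_8$, a root subalgebra is Fernando–Kac of finite type exactly when it satisfies Penkov's cone and centralizer conditions. We show that this is false for $\mathfrak g=\mathrm{so}(11)$. We give a short proof of the criterion for $\mathrm{sl}(n)$, $\mathrm{sp}(2n)$, $\mathrm{so}(2n)$ and $G_2$, and for $\mathrm{so}(2n+1)$ outside one explicit family. For $E_6$ and $E_7$ the necessity of the cone condition still rests on Milev's computer search, and for $F_4$ we do not prove it.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra. The elements of $\mathfrak g$ acting locally finitely on a module $M$ form a subalgebra $\mathfrak g[M]$ ([F], [K]). A subalgebra $\mathfrak l$ is *Fernando–Kac of finite type* if $\mathfrak l=\mathfrak g[M]$ for a simple module $M$ with finite $\mathfrak l$-multiplicities. A *root subalgebra* is one containing a Cartan subalgebra.

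Penkov, Serganova and Zuckerman [PSZ] gave a general construction of such modules and determined the root subalgebras of finite type in $\mathrm{sl}(n)$. Penkov conjectured a criterion for all $\mathfrak g$, recalled in Definition 3.1, and [M, Theorem 3.2] asserts it for $\mathfrak g\not\simeq E_8$.

**That theorem cannot be proved as stated, because it is false** (Theorem 3.2 below). The construction of modules needs a cuspidal module over a certain Levi subalgebra. In [M, Section 6] this Levi subalgebra is identified with the one in the centralizer condition, but the former can be $\mathrm{so}(7)$ when the latter is $\mathrm{so}(6)$. Types $B_n$ and $F_4$ were already excluded from an earlier existence result, see [PZ, Proposition 3].

Theorem 3.3 is a corrected statement. Its main part is the necessity of the cone condition, for which we use a new argument. Write $\mathfrak l=\mathfrak k\ltimes\mathfrak n$. Quadratic $\mathfrak k$-invariants vanish on the associated variety of $M$, a point of view taken from [F] and [P]. Let $Z$ be the centre of the group of $\mathfrak k$, and let $N=\exp\mathfrak n$. A generic element of $NZ$ is conjugate into $Z$, so many more quadrics vanish. One of them is a product of two root vectors that act injectively on $M$, and this is the contradiction.

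This argument replaces the two-sided weights, the strongly orthogonal decompositions and the table of minimal relations in [M]. We need only the fact that a shortest relation in a classical algebra has two terms. That fact is due to [PSZ] in type $A$ and to [M] in general. We reprove it by a shortest-cycle argument, modelled on Fishburn's characterization of interval orders [Fi].

Three points are not settled here:

- the classification inside the family to which the counterexample belongs;
- a computer-free proof of necessity for $E_6$ and $E_7$, although Section 5.3 supplies all the representation theory needed there;
- the necessity of the cone condition for $F_4$ (and for $E_8$, which [M] also leaves open).

## 2. Preliminaries

Fix a Cartan subalgebra $\mathfrak h$ with root system $\Delta$, and root vectors $e_\gamma$ such that $e_\gamma$ and $e_{-\gamma}$ are dual for the Killing form. In the simply laced case all roots count as long.

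Let $\mathfrak l=\mathfrak k\ltimes\mathfrak n$ be a root subalgebra, where $\mathfrak k\supset\mathfrak h$ is reductive and $\mathfrak n$ is the nilradical. Put $\mathfrak k_{ss}=[\mathfrak k,\mathfrak k]$ and fix positive roots $\Delta^+(\mathfrak k)$. Dominance always refers to $\mathfrak k$. We write $W_{\mathfrak k}$ for the Weyl group of $\mathfrak k$, $Q$ for its root lattice, and $Q^+$ for the monoid generated by $\Delta^+(\mathfrak k)$.

A root $\alpha$ is *singular* if $e_\alpha$ commutes with $e_\kappa$ for all $\kappa\in\Delta^+(\mathfrak k)$. Singular roots are dominant, and a root which is a sum of two singular roots is singular. Let $S$ be the set of singular roots outside $\Delta(\mathfrak l)$. Every singular root lies in $S$, $\Delta(\mathfrak n)$ or $\Delta^+(\mathfrak k)$.

Let $\mathcal N$ be the set of nonempty sums of roots of $\mathfrak n$. It is $W_{\mathfrak k}$-stable. The sum $\zeta$ of all roots of $\mathfrak n$ is orthogonal to $Q$. It pairs positively with each $\beta\in\Delta(\mathfrak n)$, because every $\beta$-string meets $\Delta(\mathfrak n)$ in a final segment. In particular $\mathcal N\cap Q=\emptyset$.

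**Lemma 2.1.**

(a) Let $\gamma,\gamma'\in\Delta\cup\{0\}$, and let $\gamma'-\gamma$ be a sum of roots $\psi_i$. Then there is a chain from $\gamma$ to $\gamma'$ in $\Delta\cup\{0\}$ whose steps are among the $\psi_i$. Consequently a root lying in $\mathcal N$, $Q$ or $\mathcal N+Q$ belongs to $\Delta(\mathfrak n)$, $\Delta(\mathfrak k)$ or $\Delta(\mathfrak l)$ respectively.

(b) If $\omega$ is dominant, $\kappa\in Q^+$ and $\omega+\kappa\in\mathcal N$, then $\omega\in\mathcal N$.

(c) (Cf. [Ko].) Let $\alpha\in S$, and let $[\alpha]$ be the set of roots in $\alpha+Q$. The corresponding root spaces form a simple $\mathfrak k$-module $\mathfrak g_{[\alpha]}$. In particular $[\alpha]\subset\alpha-Q^+$.

*Proof.* (a) If $\gamma\ne\gamma'$, then $(\gamma'-\gamma,\psi_i)>0$ for some $i$. Hence $\gamma+\psi_i$ or $\gamma'-\psi_i$ lies in $\Delta\cup\{0\}$, and we induct on the number of summands. For the consequences, take $\gamma=0$.

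(b) Let $\kappa\neq0$ be a sum of roots $\kappa_i\in\Delta^+(\mathfrak k)$. Since $(\omega+\kappa,\kappa)>0$, some summand $\beta\in\Delta(\mathfrak n)$ of $\omega+\kappa$ pairs positively with some $\kappa_i$. Replace $\beta$ by $\beta-\kappa_i\in\Delta(\mathfrak n)$ and induct.

(c) Suppose $\alpha_1\neq\alpha$ is a second singular root in $[\alpha]$. By (a) and singularity, $\alpha-\alpha_1$ is not a root, so $(\alpha,\alpha_1)\le0$. The two roots have the same component orthogonal to $Q$, and nonzero dominant weights of a simple Lie algebra pair positively. So this common component is zero, and on each simple ideal of $\mathfrak k$ one of the two roots vanishes. As $\alpha-\alpha_1\in Q$, we get $\alpha\in Q$, contradicting (a). $\square$

Suppose $M$ is simple of finite type and $\mathfrak g[M]=\mathfrak l$. Then $M$ is a semisimple $\mathfrak k$-module with finite multiplicities [PSZ, Theorem 3.1]. So the space $X\subset M$ of highest weight vectors for $\mathfrak k$ has finite-dimensional weight spaces. For $\gamma\notin\Delta(\mathfrak l)$ the operator $e_\gamma$ is injective on $M$, since the vectors on which it is nilpotent form a proper submodule.

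We use **Fernando's theorem** ([F]; see [PZ, §2.2]). Let $T$ be a simple weight module with finite-dimensional weight spaces over a reductive Lie algebra $\mathfrak s$. Then $\mathfrak s[T]$ is the sum of the Cartan subalgebra, the nilradical of a parabolic subalgebra, and some simple ideals of its Levi factor. If $\mathfrak s[T]$ is the Cartan subalgebra, $T$ is called *cuspidal*, and then all simple ideals of $\mathfrak s$ have type $A$ or $C$.

**Lemma 2.2.** Suppose $\mathfrak s$ has a nonzero weight module with finite-dimensional weight spaces on which the long root vectors of every simple ideal act injectively. Then all simple ideals of $\mathfrak s$ have type $A$ or $C$.

*Proof.* These root vectors come in opposite pairs, so they act bijectively on the module and on every subquotient. The nilradical of a proper parabolic subalgebra contains one of them, and so does each simple ideal. By Fernando's theorem a simple subquotient is therefore cuspidal. $\square$

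## 3. Statement of the result

**Definition 3.1.** A *relation of length $d$* is a sum $\alpha_1+\dots+\alpha_d\in\mathcal N$ with all $\alpha_i\in S$. Penkov's two conditions on $\mathfrak l$ are the following.

- The *cone condition*: there is no relation. Equivalently, the cones spanned by $S$ and $\Delta(\mathfrak n)$ meet only in $0$.
- The *centralizer condition*: all simple ideals of a Levi factor of $C(\mathfrak k_{ss})\cap N(\mathfrak n)$ have type $A$ or $C$.

Here $C(\cdot)$ and $N(\cdot)$ denote centralizer and normalizer in $\mathfrak g$. Type means isomorphism type, as in [M], so $\mathrm{so}(6)$ has type $A$. By Lemma 2.1(a) there are no relations of length one.

Put $R=S\cap(-S)$, and let $\bar R$ be the set of all roots in the linear span of $R$. Under the cone condition, $R$ is the root system of the Levi factor above (Lemma 6.1).

**Theorem 3.2.** Let $\mathfrak g=\mathrm{so}(11)$, and define $\mathfrak l$ by
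$$\Delta(\mathfrak k)=\{\pm\varepsilon_5\},\qquad \Delta(\mathfrak n)=\{\varepsilon_1\pm\varepsilon_j: j=2,3,4\}.$$
Then $\mathfrak l$ satisfies the cone and centralizer conditions, but it is not Fernando–Kac of finite type.

**Theorem 3.3.**

(a) Let $\mathfrak g$ be classical or $G_2$. If $\mathfrak l$ is Fernando–Kac of finite type, then it satisfies the cone and centralizer conditions.

(b) Let $\mathfrak g$ be any simple Lie algebra. If $\mathfrak l$ satisfies both conditions and $\bar R$ has no component of type $B_3$, then $\mathfrak l$ is Fernando–Kac of finite type.

The extra hypothesis in (b) follows from the two conditions unless $\mathfrak g$ has type $B_n$ or $F_4$ and $\mathfrak k$ has a short root. In particular, Penkov's criterion holds as stated for $\mathrm{sl}(n)$, $\mathrm{sp}(2n)$, $\mathrm{so}(2n)$ and $G_2$.

## 4. A sufficient condition for infinite type

Let $M$ be simple of finite type with $\mathfrak g[M]=\mathfrak l$. Let $\mathfrak g'\supset\mathfrak k$ be a reductive root subalgebra, and put $\mathfrak l'=\mathfrak l\cap\mathfrak g'$ and $\mathfrak n'=\mathfrak n\cap\mathfrak g'$. The main case is $\mathfrak g'=\mathfrak g$.

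Choose a finite-dimensional $\mathfrak l$-submodule $M_0\ne0$ and put $M_i=U_i(\mathfrak g')M_0$. Let $J\subset \mathrm{Sym}(\mathfrak g')$ be the radical of the annihilator of $\bigoplus M_i/M_{i-1}$. Since $\mathfrak l'$ preserves each $M_i$, the ideal $J$ contains $\mathfrak l'$ and is stable under $\operatorname{ad}\mathfrak l'$.

The ideal $J$ also contains every homogeneous $\mathfrak k$-invariant $w$ of positive degree. Indeed, the symmetrization of $w$ preserves the finite-dimensional isotypic components of $M$. So all its powers map $M_0$ into one fixed $M_j$, and a power of $w$ kills $M_0$ in the graded module.

**Lemma 4.1.** For $\alpha\in S\cap\Delta(\mathfrak g')$ and $u\in U(\mathfrak n')$,
$$q_\alpha(u):=\sum_{\gamma\in[\alpha]}e_\gamma\cdot \operatorname{ad}(u)e_{-\gamma}\in J.$$

*Proof.* Choose dual bases $y_i,y^i$ of $\mathfrak g'$. For $A\in\operatorname{End}\mathfrak g'$ put $q(A)=\sum_i y_i\cdot Ay^i$. Let $N=\exp\operatorname{ad}\mathfrak n'$. Let $Z=\operatorname{Hom}(\mathbb Z\Delta/Q,\mathbb C^*)$, with $t\in Z$ fixing $\mathfrak h$ and multiplying $e_\gamma$ by $t(\gamma)$.

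Each $q(t)$ is $\mathfrak k$-invariant, so it lies in $J$. Hence $q(ntn^{-1})=n\cdot q(t)\in J$ for all $n\in N$.

Suppose $t(\beta)\ne1$ for all $\beta\in\Delta(\mathfrak n)$. The $N$-conjugacy class of $t$ is then all of $Nt$, because it is closed (being an orbit of a unipotent group) and has dimension $\dim N$. Such $t$ are dense in $Z$, since each $\beta$ has infinite order modulo $Q$. Therefore $q(nt)\in J$ for all $n\in N$ and $t\in Z$.

Finally, $q$ is linear, the span of $N$ is $\operatorname{ad}U(\mathfrak n')$, and the span of $Z$ contains the projection onto the sum of the root spaces with roots in $-[\alpha]$. $\square$

Call roots $\alpha_1,\dots,\alpha_d\in S\cap\Delta(\mathfrak g')$ *extremal in $\mathfrak g'$* if some real linear function $\varphi$ on the span of $\Delta$ satisfies
$$\varphi\le1\ \text{ on }\Delta(\mathfrak g')\setminus\Delta(\mathfrak l),\qquad \varphi(\alpha_1+\dots+\alpha_d)\ge d.$$

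**Lemma 4.2.** If $\alpha_1,\dots,\alpha_d$ are extremal in $\mathfrak g'$, then $x=e_{\alpha_1}\cdots e_{\alpha_d}\notin J$.

*Proof.* Suppose $x\in J$, and regard $x$ as an operator on $M$. For some $m$ we have $x^mM_i\subset M_{i+dm-1}$ for all $i$. Take a weight vector $0\neq v\in M_0$. Then $x^{mt}v$ is a nonzero vector of $M_{(dm-1)t}$, and its weight exceeds that of $v$ by at least $dmt$, as measured by $\varphi$. By the Poincaré–Birkhoff–Witt theorem, the corresponding excess on $M_i$ is at most $i$ plus a constant. This is a contradiction for large $t$. $\square$

A relation $\alpha+\alpha'$ is *extremal* if, for some $\mathfrak g'$, the pair $\alpha,\alpha'$ is extremal in $\mathfrak g'$ and $\alpha+\alpha'$ is a sum of roots of $\mathfrak n'$.

**Proposition 4.3.** If there is an extremal relation, then $\mathfrak l$ is not Fernando–Kac of finite type.

*Proof.* Lemma 2.1(a) gives a chain from $-\alpha'$ to $\alpha$ with steps in $\Delta(\mathfrak n')$. It avoids $0$, since $\alpha\notin\mathcal N$. So there is $u\in U(\mathfrak n')$ of weight $\alpha+\alpha'$ with $\operatorname{ad}(u)e_{-\alpha'}=e_\alpha$.

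In $q_{\alpha'}(u)$, the term of $\gamma=\alpha'-\kappa$, where $\kappa\in Q^+$, has a second factor of weight $\alpha+\kappa$. By Lemma 2.1(c) it vanishes unless $\kappa=0$. Thus $e_{\alpha'}e_\alpha=q_{\alpha'}(u)\in J$, contrary to Lemma 4.2. $\square$

## 5. Existence of extremal relations

**Lemma 5.1.** Let $\omega=\alpha_1+\dots+\alpha_d$ be a relation of minimal length, and suppose $d\ge3$. Let $\alpha_i+\alpha_j=\delta+\nu$, where $i\ne j$, $\nu\in\mathcal N\cup\{0\}$ and $\omega-\nu\in\mathcal N$. Then $\delta$ is neither zero nor a singular root. In particular, $\alpha_i+\alpha_j$ is neither zero nor a root.

*Proof.* If $\delta\in\Delta(\mathfrak n)$, then $\alpha_i+\alpha_j$ is a relation. If $\delta\in S$, replace $\alpha_i,\alpha_j$ by $\delta$. If $\delta\in\Delta^+(\mathfrak k)\cup\{0\}$, delete $\alpha_i,\alpha_j$ and apply Lemma 2.1(b). Each case gives a shorter relation. $\square$

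### 5.1. The classical Lie algebras

Let $\mathcal E$ be the set of weights of the natural module $V$. Every root has the form $p-q$ with $p,q\in\mathcal E$. Call $p$ *top* if $p+\kappa\notin\mathcal E$ for all $\kappa\in\Delta^+(\mathfrak k)$, and *bottom* if $p-\kappa\notin\mathcal E$ for all such $\kappa$.

The descriptions of $\mathfrak g$ by $V\otimes V^*$, $\mathrm{Sym}^2V$ and $\Lambda^2V$ give two facts.

- If $p$ is top and $q$ is bottom, then $p-q$ is zero or a singular root, except when $\mathfrak g$ is orthogonal and $q=-p$.
- If $p-q\in S$, then $p$ is top and $q$ is bottom, except when $\mathfrak g$ is orthogonal and $\{p,-q\}=\{r,r'\}$ with $r$ top and $r-r'\in\Delta^+(\mathfrak k)$. In that case we call the root $r+r'$ *special*.

**Proposition 5.2.** If $\mathfrak g$ is classical, a relation of minimal length has length two.

*Proof.* Let $\omega=\sum_{i=1}^d\alpha_i=\sum_j\beta_j$ be a relation of minimal length, with $\beta_j\in\Delta(\mathfrak n)$. Suppose $d\ge3$.

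We first arrange the terms $\alpha_i$ and $-\beta_j$ in a closed walk on $\mathcal E$. Start with the step $-\beta_1$, from some weight $a$. Suppose the walk has reached $b\neq a$. The unused terms add up to $a-b$. If $b\ne0$, one of them has negative $b$-coordinate, so it is a step starting at $b$. If $b=0$, then $\mathfrak g$ has type $B$ and by parity one of them is short, so again it is a step starting at $b$. Thus the walk closes. It yields a relation, so by minimality it uses every $\alpha_i$.

After renumbering we have, with indices modulo $d$,
$$\alpha_i=p_i-q_i,\qquad \nu_i:=p_i-q_{i+1}\in\mathcal N\cup\{0\},\qquad \nu_d\ne0 .$$

*A special root may be written in either of its two ways.* Let $\alpha_i=r+r'$ be special, and put $\kappa=r-r'$. If $\nu_i=0$, then $\alpha_i+\alpha_{i+1}=p_{i+1}-q_i$, and Lemma 5.1 forces $p_{i+1}=-q_i$. This gives $\alpha_{i+1}=\pm\kappa$, which is impossible. So $\nu_i\in\mathcal N$.

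Next, $q_{i+1}\notin\{r,r'\}$, because $\nu_i\notin Q$. Also $q_{i+1}\notin\{-r,-r'\}$, because otherwise $2\alpha_i=\nu_i+s_\kappa\nu_i$ would be a relation of length two. So the reflection $s_\kappa$ fixes $q_{i+1}$. In the same way $\nu_{i-1}\in\mathcal N$ and $s_\kappa$ fixes $p_{i-1}$. We may therefore apply $s_\kappa$ to the pair $(p_i,q_i)$, which replaces $\nu_{i-1},\nu_i$ by their reflections.

Now arrange that $q_1$ is bottom and that $p_2,p_3$ are top. Apply Lemma 5.1 to
$$\alpha_1+\alpha_2=(p_2-q_1)+\nu_1 .$$
It shows that $\mathfrak g$ is orthogonal and $q_1=-p_2$.

If $\alpha_2$ were special, writing it the other way would give $q_2=q_1$. Then $\alpha_1=\nu_1\in\mathcal N$, which is impossible. So $q_2$ is bottom, and the same argument applied to $\alpha_2+\alpha_3$ gives $p_3=-q_2$. But then $\alpha_1+\alpha_3=\nu_1+\nu_2$ is zero or a relation of length two, a contradiction. $\square$

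**Proposition 5.3.** Let $\mathfrak g$ be classical or simply laced. If there is a relation of length two, there is an extremal relation.

*Proof.* Write $\omega=\alpha+\alpha'=\beta_1+\dots+\beta_k$ with $\beta_j\in\Delta(\mathfrak n)$ and $k$ minimal. No sum of two of the $\beta_j$ is zero or a root, so $(\beta_i,\beta_j)\ge0$.

If some $\beta_j$ is long, take $\mathfrak g'=\mathfrak g$ and $\varphi=\beta_j^\vee$. Then $\varphi(\omega)\geq2$, and $\varphi\le1$ on all roots other than $\beta_j$. This settles the simply laced case.

Now let all $\beta_j$ be short, and suppose there is no extremal relation. For a nonzero $p\in\mathcal E$ let $p^*$ denote the $p$-coordinate.

*Type $B$.* All $\beta_j$ equal one short root $p$. If $k\ge2$, then $\varphi=p^*$ works. So $k=1$, and we may write $\alpha=s$ and $\alpha'=p-s$ with $s$ short.

A root $\kappa\in\Delta^+(\mathfrak k)$ not orthogonal to $s$ must equal $p+s$, by dominance of $s$ and $p-s$. In that case $-s=p-\kappa$, and hence $p-s$, would lie in $\Delta(\mathfrak n)$. So $s$ is orthogonal to $Q$. The root $p+s$ is singular. It is not in $S$, since otherwise $(p+s)+(p-s)=2p$ would be extremal. Hence $p+s\in\Delta(\mathfrak n)$.

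*Type $C$.* Call a top weight $p$ *positive* if $2p\in\Delta(\mathfrak n)$. Let $p\neq p'$ be top.

1. If $p$ and $p'$ are positive, then $p+p'\in\Delta(\mathfrak n)$. Otherwise $p+p'\in S$, and $2(p+p')=2p+2p'$ is extremal.
2. If $p+p'\in\Delta(\mathfrak n)$, then $p$ or $p'$ is positive. Indeed, if one of $2p,2p'$ lies in $\Delta(\mathfrak k)$, the other lies in $\Delta(\mathfrak n)$. If both lie in $S$, then $2p+2p'$ is extremal, with $\varphi=(p^*+p'^*)/2$.

No coordinates cancel in $\sum\beta_j$. So $k\le2$, and each $\beta_j$ is a sum of two top weights. If $k=2$, use (2) to choose a positive summand in each $\beta_j$. Let $\varphi$ be the sum of the one or two coordinates so chosen. By (1) the relation is extremal.

So $k=1$, and $\alpha=p+s$, $\alpha'=p'-s$, where $p$ is positive and both $\pm s$ are top. Hence $s$ is orthogonal to $Q$. The singular root $p-s$ lies in $\Delta(\mathfrak n)$, since otherwise $(p+s)+(p-s)=2p$ would be extremal. The singular root $-2s$ lies in $S$ or in $\Delta(\mathfrak n)$. In the first case we replace $\alpha'$ by $-2s$.

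*The three remaining cases.* Let $\mathfrak g'$ be generated by $\mathfrak k$, $e_{\pm\alpha}$ and $e_{\pm\alpha'}$. Put $P=W_{\mathfrak k}p$. Since $(\zeta,p)>0$, we have $P\cap(-P)=\emptyset$. Define $\varphi$ by the following table, with value zero on all other coordinates.

| Case | $\alpha,\ \alpha'$ | $\varphi$ on $P$ | $\varphi(s)$ | Roots involving $s$ with $\varphi>1$ |
|---|---|---|---|---|
| $B$ | $s,\ p-s$ | $2$ | $1$ | $P+s$ |
| $C$, $-2s\in S$ | $p+s,\ -2s$ | $3/2$ | $-1/2$ | $P-s$ |
| $C$, $-2s\in\Delta(\mathfrak n)$ | $p+s,\ p'-s$ | $2$ | $-1$ | $P-s$ and $-2s$ |

In the last row $p'\notin\pm P\cup\{\pm s\}$, because $p+p'$ is a short root of $\mathfrak n$ and $\alpha'\in S$. So in each row $\varphi(\alpha)=\varphi(\alpha')=1$ and $\varphi(Q)=0$.

The roots in the last column lie in $\Delta(\mathfrak n)$. A root of $\mathfrak g'$ that does not involve $s$ and has $\varphi>0$ is congruent modulo $Q$ to a positive multiple of $p$, $2p$ or $p+p'$, according to the row. It therefore lies in $\Delta(\mathfrak l)$, by Lemma 2.1(a). So the relation is extremal, a contradiction. $\square$

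### 5.2. The Lie algebra $G_2$

Let $\mathfrak l$ be Fernando–Kac of finite type. We check the cone condition. If $\mathfrak k=\mathfrak h$, then $\mathfrak n$ is the nilradical of a parabolic subalgebra by Fernando's theorem, and the condition holds. It also holds if $\mathfrak n=0$.

Otherwise $\Delta(\mathfrak k)=\{\pm\kappa\}$. A central element $z$ of $\mathfrak k$ then grades $\mathfrak g$ so that $\mathfrak n$ is a sum of simple $\mathfrak k$-modules $\mathfrak g_j$ with $j>0$. The dimensions of $\mathfrak g_1,\mathfrak g_2,\dots$ are $4,1$ if $\kappa$ is short, and $2,1,2$ if $\kappa$ is long.

For a suitable $c\in\{0,1,3\}$, the element $z-c\kappa^\vee$ is positive on $\Delta(\mathfrak n)$ and nonpositive on $S$, with the single exception $\mathfrak n=\mathfrak g_3$. In that case the highest weights of $\mathfrak g_1$ and $\mathfrak g_2$ add up to a long root of $\mathfrak n$. This is an extremal relation, which Proposition 4.3 excludes.

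### 5.3. The Lie algebras $E_6$, $E_7$ and $F_4$

This subsection is not used in Theorems 3.2 and 3.3. It shows how far the method reaches for the remaining algebras. For simply laced $\mathfrak g$ we normalize roots to have square length $2$.

**Proposition 5.4.** Let $\mathfrak g$ be simply laced. Let $\alpha_1,\alpha_2,\alpha_3\in S$ and $\beta_1,\beta_2,\beta_3\in\Delta(\mathfrak n)$ be two orthogonal triples with $(\alpha_i,\beta_j)=1-\delta_{ij}$. Suppose $[e_{\alpha_i},\mathfrak n]\subset\mathfrak n$ for all $i$. Then $\mathfrak l$ is not Fernando–Kac of finite type.

*Proof.* The scalar products give $\omega:=\sum\alpha_i=\sum\beta_j$. By Propositions 5.3 and 4.3 we may assume that there is no relation of length two. Suppose a module $M$ of finite type exists, and take $\mathfrak g'=\mathfrak g$ in Section 4. We have three inclusions.

- $[\mathfrak g_{[\alpha_i]},\mathfrak n]\subset\mathfrak n$, because $\mathfrak k$ normalizes $\mathfrak n$.
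- $[e_\gamma,e_{-\gamma'}]=0$ for $\gamma\in[\alpha_1]$ and $\gamma'\in[\alpha_2]$, because $(\gamma,\gamma')\le(\alpha_1,\alpha_2)=0$.
- $[\mathfrak g_{[\alpha_1]},\mathfrak g_{[\alpha_2]}]\subset\mathfrak l$. Otherwise its highest weight and $\alpha_3$ would form a relation, by Lemma 2.1(b).

By Gabber's theorem [G], $J$ is closed under the Poisson bracket. Expand $\{q_{\alpha_1}(e_{\beta_2}),q_{\alpha_2}(e_{\beta_3})\}$ by the Leibniz rule into four sums. By the facts above, three of them lie in the ideal generated by $\mathfrak l$, $q_{\alpha_1}(\mathfrak n)$ and $q_{\alpha_2}(\mathfrak n)$. So the fourth lies in $J$:
$$\sum_{\gamma\in[\alpha_1],\ \gamma'\in[\alpha_2]}e_\gamma\, e_{\gamma'}\,\big[[e_{\beta_2},e_{-\gamma}],[e_{\beta_3},e_{-\gamma'}]\big]\in J.$$

Apply $\operatorname{ad}e_{\beta_1}$. Modulo $\mathfrak n$ it acts only on the last factor. By Lemma 2.1(c), only the term $(\gamma,\gamma')=(\alpha_1,\alpha_2)$ survives. This term is nonzero, since $\beta_2-\alpha_1$, $\beta_3-\alpha_2$ and their sum $\alpha_3-\beta_1$ are roots. Hence $e_{\alpha_1}e_{\alpha_2}e_{\alpha_3}\in J$.

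It remains to show that the $\alpha_i$ are extremal. Consider the roots $\beta\in\Delta(\mathfrak n)$ with $\omega-\beta\in\mathcal N$ and $(\beta,\alpha_i)=(\beta_3,\alpha_i)$ for all $i$. Choose one that is minimal for the order defined by $Q^+$.

By Lemma 5.1 the root $\alpha_1+\alpha_2-\beta$ is not singular. So some $\kappa\in\Delta^+(\mathfrak k)$ is orthogonal to $\alpha_1,\alpha_2$ and has $(\kappa,\beta)=1$. Minimality of $\beta$ forces $(\kappa,\alpha_3)=1$, since otherwise $s_\kappa\beta$ would be a lower choice. Then $\beta'=\alpha_3+(\beta-\kappa)$ is a root of $\mathfrak n$ with $(\beta',\alpha_i)=1$ for all $i$. Take $\varphi=\beta'^\vee$ in Lemma 4.2. $\square$

For $E_6$ and $E_7$, Milev reports that failure of the cone condition always yields either a relation of length two or a configuration as in Proposition 5.4 ([M, Lemmas 5.8 and 5.9], the second by computer). Granting this, Theorem 3.3(a) holds for these two algebras. We have not repeated or replaced that search.

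**Remark.** We do not draw on the corresponding list for $F_4$ in [M, Lemma 5.10], because it omits a relation of length three. Realize the short roots as the permutations of $(\pm1,\pm1,0,0)$. Take $\Delta^+(\mathfrak k)=\{(-1,-1,-1,1),(0,1,0,1)\}$, and let $\mathfrak n$ have highest weights $(0,0,-2,0)$, $(-1,1,0,0)$ and $(-1,1,-1,-1)$. The last coordinate is nonnegative on $S$ and nonpositive on $\Delta(\mathfrak n)$. Inspecting the roots where it vanishes shows that every relation is a multiple of $(-2,0,0,0)+2(0,1,-1,0)$.

## 6. Proofs of Theorems 3.3 and 3.2

Roots in $R$ are strongly orthogonal to $\Delta(\mathfrak k)$. Conversely, if $\alpha\in S$ is orthogonal to $\Delta(\mathfrak k)$, then $-\alpha$ is singular, so $\alpha\in R$ or $-\alpha\in\Delta(\mathfrak n)$.

**Lemma 6.1.** Assume the cone condition. There is a real $h\in\mathfrak h$ which is positive on $\Delta(\mathfrak n)$, is negative on $\Delta^+(\mathfrak k)\cup(S\setminus R)$, and vanishes on a root exactly when that root lies in $\bar R$. Moreover, $R$ is the root system of a Levi factor of $C(\mathfrak k_{ss})\cap N(\mathfrak n)$.

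*Proof.* Separating the two cones gives $h$ positive on $\Delta(\mathfrak n)$ and nonpositive on $S$. Its antidominant $W_{\mathfrak k}$-conjugate has the same properties, because $\Delta(\mathfrak n)$ is $W_{\mathfrak k}$-stable and $S$ consists of dominant weights.

Subtract a small multiple of the sum of the positive coroots of $\mathfrak k$. By the observation before the lemma, $h$ now has the required signs and vanishes on $R$. A small generic perturbation inside the annihilator of $R$ finishes the construction.

Let $\mathfrak u$ be the sum of the positive eigenspaces of $h$. Inspecting highest weights shows that $\mathfrak n$ is the largest $\mathfrak k$-submodule of $\mathfrak u$. For $\gamma\in R$, the vector $e_\gamma$ commutes with $\mathfrak k_{ss}$ and normalizes $\mathfrak u$, so it normalizes $\mathfrak n$.

Conversely, suppose both $e_{\pm\gamma}$ lie in $C(\mathfrak k_{ss})\cap N(\mathfrak n)$. Then $\pm\gamma$ are singular and neither lies in $\Delta(\mathfrak l)$. So $\gamma\in R$. $\square$

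**Proof of Theorem 3.3(a).** The cone condition follows from Propositions 5.2, 5.3 and 4.3, and from Section 5.2. The reductive algebra with Cartan subalgebra $\mathfrak h$ and root system $R$ acts on $X$, and all its root vectors act injectively. Lemmas 2.2 and 6.1 give the centralizer condition. $\square$

**Proof of Theorem 3.3(b).** Let $h$ be as in Lemma 6.1. Let $\mathfrak p=\mathfrak m\oplus\mathfrak u$ be the parabolic subalgebra on which $h\ge0$, so that $\Delta(\mathfrak m)=\bar R$.

The roots in $\bar R$ are orthogonal to $\Delta(\mathfrak k)$ and lie outside $\pm\Delta(\mathfrak n)$. Such a root is strongly orthogonal to $\Delta(\mathfrak k)$, and so lies in $R$, if it is long or if $\mathfrak k$ has no short roots. Hence:

- a component of $\bar R$ of type $D$, $E$, $F$ or $G$ is a component of $R$ (in the last two cases $\mathfrak k=\mathfrak h$);
- a component of type $B_r$ meets $R$ in $B_r$ or $D_r$.

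So under the centralizer condition, the only possible component of $\bar R$ not of type $A$ or $C$ is $B_3$. It can occur only if $\mathfrak g$ has type $B_n$ or $F_4$ and $\mathfrak k$ has a short root. This proves the assertion following Theorem 3.3. By hypothesis, all simple ideals of $\mathfrak m$ now have type $A$ or $C$.

The rest is the construction of [PSZ, Theorem 4.3], which we recall. Choose a simple cuspidal $[\mathfrak m,\mathfrak m]$-module $E$ with regular infinitesimal character. Tensor products of the modules of Laurent monomials with generic exponents will do [BL].

Let $G$ be the adjoint group, let $B\subset P$ be a Borel subgroup inside the group of $\mathfrak p$, and let $K$ be the connected subgroup with Lie algebra $\mathfrak k_{ss}$. Then $K\cap P$ is a Borel subgroup of $K$. It acts trivially on $Y=P/B$, because $\mathfrak h\cap\mathfrak k_{ss}$ is central in $\mathfrak m$. So the preimage in $G/B$ of the closed orbit $C=K/(K\cap P)\subset G/P$ is $C\times Y$.

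Extend the infinitesimal character of $E$ to a regular dominant parameter $\lambda$ that is integral on $\mathfrak h\cap\mathfrak k_{ss}$. This can be done by taking its component on the centre of $\mathfrak m$ sufficiently dominant. The twist $\lambda$ is then represented on $C$ by a line bundle $\mathcal L$, and $E$ localizes to a simple twisted $\mathcal D$-module $\mathcal F$ on $Y$.

Let $M$ be the space of global sections of the $\mathcal D_\lambda$-module direct image of $\mathcal L\boxtimes\mathcal F$. By Kashiwara's equivalence and the Beilinson–Bernstein equivalence [BB], $M$ is a nonzero simple $\mathfrak g$-module. The filtration by normal order gives
$$\operatorname{gr}M\subset\bigoplus_{j\ge0}\Gamma(C,\mathcal L'\otimes \mathrm{Sym}^j\mathcal V)\otimes E .$$
Here $\mathcal L'$ is a line bundle, and $\mathcal V$ is the normal bundle of $C$, with fibre $\mathfrak g/(\mathfrak k+\mathfrak p)$.

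The algebra $\mathfrak l$ preserves this filtration. It acts locally finitely on each summand: $\mathfrak k_{ss}$ acts on the finite-dimensional first factor, the centre of $\mathfrak k$ acts semisimply, and $\mathfrak n$ acts through nilpotent endomorphisms of $\mathcal V$.

A highest weight vector for $\mathfrak k$ is determined by its value at the base point of $C$. Since $h$ is negative on $\mathfrak g/(\mathfrak k+\mathfrak p)$ and central in $\mathfrak m$, a given weight occurs there for finitely many $j$ only, each time with finite multiplicity. So $M$ has finite type.

For $\alpha\in S\setminus R$, the vector $e_\alpha$ defines a nonzero section of $\mathcal V$, and multiplication by this section is injective on $\operatorname{gr}M$. For $\alpha\in R$, the vector $e_\alpha$ acts on each summand as the sum of a nilpotent operator on the first factor and an injective operator on $E$. It is again injective. Thus the subalgebra $\mathfrak g[M]\supset\mathfrak l$ contains no $e_\alpha$ with $\alpha\in S$, and so it equals $\mathfrak l$. $\square$

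**Proof of Theorem 3.2.** Here $S$ consists of the roots
$$\varepsilon_5\pm\varepsilon_i\ \ (i\le4),\qquad -\varepsilon_1\pm\varepsilon_j,\qquad \pm\varepsilon_j\pm\varepsilon_k\ \ (2\le j,k\le4,\ j\ne k).$$
The function $\mu\mapsto\mu_1-\mu_5$ is positive on $\Delta(\mathfrak n)$ and nonpositive on $S$, so the cone condition holds. The system $R$ is that of $\mathrm{so}(6)\simeq\mathrm{sl}(4)$, so the centralizer condition holds.

Suppose $M$ is simple of finite type with $\mathfrak g[M]=\mathfrak l$. Let $e,H,f$ be the $\mathrm{sl}(2)$-triple of $\varepsilon_5$, so that $X=\ker e$. We shall make $\mathrm{so}(7)$ act on a subspace of $X$, in violation of Lemma 2.2.

*Step 1. For fixed $\mu_5$, the real part of $\mu_1$ is bounded above on the weights of $X$.*

These weights lie in at most two cosets of the root lattice of $\mathrm{so}(8)=[C(\mathfrak k_{ss}),C(\mathfrak k_{ss})]$. Fix $\mu$ in one coset and put $\beta=\varepsilon_1+\varepsilon_2$. The dimension of $X_\nu$ does not change when $\nu$ is translated by a root in $R$. So it suffices to show that $X_{\mu+t\beta}=0$ for large integers $t$.

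Since $e_{-\beta}$ is injective, $\dim X_{\mu+t\beta}$ is nonincreasing in $t$. If it never vanishes, then $e_{-\beta}$ is a bijection between consecutive spaces for all large $t$. The Casimir element of the $\mathrm{sl}(2)$ of $\beta$ then has the same finite spectrum on all these spaces. But $e_\beta$ is locally nilpotent, so it kills nonzero vectors for arbitrarily large $t$. On these vectors the Casimir eigenvalues are unbounded, a contradiction.

*Step 2. A top layer.*

Using the injective operator $e_{\varepsilon_1+\varepsilon_5}$, choose a weight $\mu$ of $X$ with $n:=2\mu_5\ge2$. By Step 1 we may take $\operatorname{Re}\mu_1$ maximal for this value of $\mu_5$. Let $T$ be the sum of the spaces $X_\nu$ with $(\nu_1,\nu_5)=(\mu_1,\mu_5)$. It is a nonzero $\mathrm{so}(6)$-module with finite-dimensional weight spaces, on which all root vectors act injectively. Applying $e_{\varepsilon_1+\varepsilon_5}$ and using maximality, we get
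$$X_\nu=0\quad\text{whenever }(\nu_1,\nu_5)=(\mu_1,\mu_5-1).\tag{1}$$

*Step 3. The action of $\mathrm{so}(6)$ on $T$ extends to $\mathrm{so}(7)$.*

The operators below are Mickelsson's step operators [Mi], and the argument is an explicit case of the lowest $\mathfrak k$-type method of [V]. Let $x_a^+$, for $a\in\mathbb C^6$, run through the $\mathrm{so}(6)$-module with roots $\varepsilon_5\pm\varepsilon_j$, $j=2,3,4$. Put $x_a^0=[f,x_a^+]$ and $x_a^-=[f,x_a^0]$. Then
$$[e,x_a^+]=0,\qquad [e,x_a^0]=2x_a^+,\qquad [e,x_a^-]=2x_a^0 .$$
The elements $x_a^0$ together with $\mathrm{so}(6)$ span $\mathrm{so}(7)$, and $F_{ab}:=[x_a^0,x_b^0]\in\mathrm{so}(6)$. Applying $(\operatorname{ad}f)^2$ to $[x_a^+,x_b^+]=0$ gives
$$[x_a^+,x_b^-]+[x_a^-,x_b^+]=-2F_{ab}.\tag{2}$$

For $v\in T$, the vector
$$Z_av:=x_a^0v-\frac2{n+2}\,fx_a^+v$$
is killed by $e$, so it lies in $T$. The map $a\mapsto Z_a$ is $\mathrm{so}(6)$-equivariant. Moreover
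$$x_a^-v=\frac2n\,fZ_av+\frac2{(n+1)(n+2)}\,f^2x_a^+v,$$
because the difference of the two sides is killed by $e$ and therefore vanishes by (1).

Write $\equiv$ for congruence modulo $fM$. For every $w\in M$ we have $x_a^+fw\equiv-x_a^0w$ and $x_a^0fw\equiv-x_a^-w$. Hence
$$x_a^0x_b^0v\equiv Z_aZ_bv-\frac2{n+2}\,x_a^-x_b^+v,$$
$$x_a^+x_b^-v\equiv-\frac2n\,Z_aZ_bv+\frac2{(n+1)(n+2)}\,x_a^-x_b^+v.$$

Put $A=[Z_a,Z_b]v$ and $D=(x_a^-x_b^+-x_b^-x_a^+)v$. Antisymmetrizing in $a,b$ and using (2), we obtain
$$F_{ab}v\equiv A-\frac2{n+2}\,D,\qquad -D-2F_{ab}v\equiv-\frac2n\,A+\frac2{(n+1)(n+2)}\,D .$$
Eliminating $D$ gives
$$(n-1)(n+2)^2A\equiv(n-1)\,n^2\,F_{ab}v .$$
Both sides lie in $X$, and $X\cap fM=0$, so they are equal. Since $n\ge2$, the operators $\frac{n+2}{n}Z_a$ satisfy the commutation relations of the $x_a^0$. They extend the action of $\mathrm{so}(6)$ on $T$ to $\mathrm{so}(7)$.

The long root vectors of $\mathrm{so}(7)$ lie in $\mathrm{so}(6)$, so they act injectively on $T$. As $\mathrm{so}(7)$ has type $B_3$, this contradicts Lemma 2.2. $\square$
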